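\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{The Height of Binary Search Trees with Dependent Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of Devroye, Reed and Drmota, the binary search tree of $n$ independent uniform keys has height $c^*\log n-\frac{3}{2\log(c^*/2)}\log\log n+O(1)$, where $c^*=4.311\ldots$. We prove that this behaviour is universal across broad classes of dependent keys, for which the tree has no branching property. Both terms of the expansion persist, the error has bounded moments of every order, and the limit law is a randomly shifted, discretized Gumbel law.

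Our results cover Gaussian ARMA processes, Markov chains with transition densities bounded above and below, orbits of smooth expanding circle maps, and the suffixes of memoryless, Markov and Gibbs texts. In particular, they determine the height of the random suffix search trees of Devroye and Neininger. An example shows that fast mixing alone does not suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{binary search tree} of a finite sequence of distinct real numbers, called \emph{keys}, is defined recursively. The empty sequence gives the empty tree. Otherwise the first key is placed at the root, and the left and right subtrees are the binary search trees of the smaller and of the larger keys, kept in their original order. The \emph{height} $h(T)$ of a tree $T$ is the largest distance from its root to a node. Given a random sequence $(X_i)$, we write $T_n$ for the binary search tree of $X_1,\ldots,X_n$.

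Let $c^*=4.311\ldots$ be the solution $c\geq2$ of $c\log(2e/c)=1$, and put
\[
\theta=\log(c^*/2),\qquad m_n=c^*\log n-\frac{3}{2\theta}\log\log n .
\]
We say that $(X_i)$ has \emph{classical height} if
\begin{equation}\label{eq:moments}
\sup_{n\geq3}\E\big|h(T_n)-m_n\big|^p<\infty\qquad\text{for every }p>0,
\end{equation}
and if there is a random variable $Z$ with values in $(0,\infty)$ such that, as $n\to\infty$,
\begin{equation}\label{eq:law}
\sup_{k\in\Z}\Big|\p\big(h(T_n)\leq k\big)-\E\exp\big(-Ze^{-\theta(k-m_n)}\big)\Big|\longrightarrow0 .
\end{equation}
In particular, $\E h(T_n)=m_n+O(1)$ and $\mathrm{Var}\,h(T_n)=O(1)$.

Independent uniform keys have classical height. The first term of $m_n$ is due to Devroye~\cite{Dev86}, the bound \eqref{eq:moments} to Reed~\cite{Reed} and Drmota~\cite{Drmota}, and \eqref{eq:law} to Corre~\cite{Corre}, building on \cite{Drmota,CD}. The proofs rest on the \emph{branching property}: given their sizes, disjoint subtrees are independent trees of the same kind. This property is generally lost when the keys are dependent. We show that the conclusions survive.

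Our first model has keys which are all deterministic functions of the first one. Fix $b\geq2$. A \emph{Gibbs text} is a stationary sequence $(B_i)_{i\in\Z}$ of letters from $\{0,\ldots,b-1\}$ such that
\[
\p(B_0=a\mid B_1,B_2,\ldots)=g(a,B_1,B_2,\ldots),
\]
where $g$ is strictly positive and H\"older. The latter means that $|g(x)-g(y)|\leq Ce^{-cl}$, for constants $C,c>0$, whenever $x$ and $y$ share their first $l$ letters. Examples are independent letters with positive probabilities, and Markov chains of any order with positive transition probabilities. The \emph{suffix search tree} is built from the suffixes of the text, in lexicographic order.

\begin{thm}\label{thm:suffix}
For every Gibbs text, the sequence of suffixes $X_i=0.B_iB_{i+1}B_{i+2}\ldots$, read in base $b$, has classical height.
\end{thm}

For independent uniform letters, this is the sequence $X_i=b^iX_0 \bmod 1$ with $X_0$ uniform, studied in \cite{Dev98,DN}. To our knowledge, even the first-order behaviour of its height was unknown. Theorem~\ref{thm:suffix} also applies to the orbit of any $C^2$ map $S$ of $\R/\Z=[0,1)$ with $S'>1$ and $S(0)=0$, started from its absolutely continuous invariant law. Indeed, the usual coding of such an orbit is a Gibbs text and preserves order.

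Our second model covers standard time series. Let $(\xi_i)_{i\in\Z}$ be independent and identically distributed (i.i.d.), and let $X_i=f\big((\xi_{i+j})_{j\in\Z}\big)$ for a measurable function $f$. Suppose that $X_0$ has a continuous distribution function $F$. The variables $U_i=F(X_i)$ are uniform on $(0,1)$ and almost surely give the same trees. Let $U_i^{(r)}$ be the value of $U_i$ recomputed after all $\xi_j$ with $|j-i|>r$ are resampled, with independent resamplings for different $i$. We call the sequence \emph{weakly dependent} if
\[
\E\big|U_0-U_0^{(r)}\big|=O(r^{-K})\qquad\text{for every }K .
\]

\begin{thm}\label{thm:smooth}
Let $(X_i)$ be weakly dependent. Suppose that there are $\gamma>0$ and constants $C_l$ such that
\begin{equation}\label{eq:anti}
\p\big(U_{i_1}\in I_1,\ldots,U_{i_l}\in I_l\big)\leq C_l\,\varepsilon^{1+\gamma(l-1)}
\end{equation}
for all $l\geq2$, all distinct $i_1,\ldots,i_l$, and all intervals $I_1,\ldots,I_l$ of a common length $\varepsilon$. Then $(X_i)$ has classical height.
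\end{thm}

\begin{cor}\label{cor:examples}
The following sequences have classical height.
\begin{enumerate}
\item[(i)] $X_i=\sum_{j\in\Z}a_j\xi_{i-j}$, where the $\xi_j$ are independent standard Gaussians, and the $a_j$ are not all zero and decay faster than every power of $|j|$. This includes all non-degenerate stationary Gaussian ARMA processes.
\item[(ii)] $X_i=f(S_i)$, where $f(S_0)$ has no atoms and $(S_i)$ is a stationary Markov chain on a standard Borel space whose transition density, relative to the stationary law, is bounded and bounded away from zero.
\end{enumerate}
\end{cor}

Weak dependence alone is not enough, and even the direction of time matters. Take independent bits with $\p(B_0=0)=p\in(0,1)$, and insert the suffixes in reverse order, so that $X_i=0.B_iB_{i-1}B_{i-2}\ldots$. Whenever a run of zeros reaches a record length, the current key is a new minimum and lengthens the leftmost branch. The longest run among $n$ bits has length $(1+o(1))\log n/\log(1/p)$ in probability. So the height is not classical when $p>e^{-1/c^*}=0.79\ldots$.

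We next review earlier work and fix notation. Both theorems come from one criterion, stated in Section~\ref{sec:criterion}. Sections~\ref{sec:introupper} and~\ref{sec:introcomp} present the two propositions behind it, and Sections~\ref{sec:upper}--\ref{sec:comp} prove it. The criterion is verified for the two models in Sections~\ref{sec:smooth} and~\ref{sec:suffix}.

\subsection{Related work}

Addario-Berry and Corsini~\cite{AC} found the first-order height of the tree built from a Mallows permutation, and identified the range of parameters in which Devroye's constant persists. Their paper is the starting point of this one. Corsini~\cite{Corsini} treated record-biased permutations. Both models keep a branching property. Corsini, Dubach and F\'eray~\cite{CDF} obtained the first order $c^*\log n$ for permutations read from independent points in the plane with a regular density. Second-order results are known for weighted recursive trees~\cite{PS} and for split trees~\cite{Zhang}, which are also built from independent choices.

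Less is known when the keys form a dependent sequence. Devroye and Goudjil~\cite{DG} showed that the orbit of a random rotation gives height of order $\log n\log\log n$. Suffix search trees were developed as a text index by Irving and Love~\cite{IL}. The closest earlier result is that of Devroye and Neininger~\cite{DN}: for independent uniform letters, the last inserted suffix has expected depth $2\log n+O((\log\log n)^2)$.

We borrow several standard tools. Measuring dependence by resampling is common in time series; see Wu~\cite{Wu}. We describe ancestors as records, following~\cite{Dev88}, and count them by backwards analysis~\cite{Seidel} applied to Bernstein blocks. Deleting keys preserves ancestry among the remaining ones, a fact also exploited in~\cite{CDF}. Lemma~\ref{lem:swap} is a version of the Poisson approximation of Arratia, Goldstein and Gordon~\cite{AGG}, and condition (C3) below is modelled on Leadbetter's condition $D'$~\cite{Leadbetter}. That periodic points cause clustering is well known in dynamics~\cite{FFT}. The results for independent keys are used as inputs and are not reproved.

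\subsection{Notation}

Put $\rho=e^\theta=c^*/2$ and $\lambda=c^*-1$. Then $\theta=0.768\ldots$, and the definition of $c^*$ reads
\begin{equation}\label{eq:cstar}
\theta c^*=\lambda=1+2(\rho-1).
\end{equation}
We write $O(t^{-\infty})$ for a quantity that is $O(t^{-K})$ for every $K$. An event depending on $t$ holds \emph{with high probability} (whp) if its complement has probability $O((\log t)^{-K})$ for every $K$. Constants may depend on the law of the sequence and on parameters declared fixed, and $t$ is assumed large. Lebesgue measure is denoted by $|\cdot|$, and $\nu_j$ is the law of $(U_0,U_j)$.

From now on the keys are the $U_i$. At \emph{time} $t\geq1$, the keys $U_1,\ldots,U_{t-1}$ cut $(0,1)$ into $t$ open intervals, called \emph{gaps}. Let $x\in(0,1)$ not be a key. An index $i\geq1$ is an \emph{ancestor} of $x$ if no $U_j$ with $1\leq j<i$ lies between $U_i$ and $x$. Let $D_t(x)$ be the number of ancestors of $x$ smaller than $t$. This is the depth at which $x$ would be inserted in $T_{t-1}$, so $D_t$ is constant on each gap and
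\[
H_t:=\max_xD_t(x)=h(T_{t-1})+1 .
\]
A pair $i<j$ of consecutive ancestors of $x$ is an \emph{edge above $x$}. It is \emph{$\eta$-fast} if $j-i\leq i^\eta$.

The \emph{cells} at time $t$ are the intervals $[(l-1)/t,l/t)$, $1\leq l\leq t$. For $s\leq t$, let $\Delta_{s,t}(x)$ be the maximum of $D_t-D_s$ over the cell containing $x$. Finally, put
\[
A_t(\kappa)=\big\{x:D_t(x)\geq(c^*-\kappa)\log t\big\}.
\]

\subsection{A general criterion}\label{sec:criterion}

The three conditions below say that near ties are rare, that no branch grows in bursts, and that two deep insertions rarely occur at nearly the same time.

\begin{thm}\label{thm:general}
A weakly dependent sequence has classical height if there are $\gamma,\eta,\kappa\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(C1)] $\p(|U_0-U_j|\leq\varepsilon)\leq C\varepsilon^\gamma$ for all $j\geq1$ and $\varepsilon>0$.
\item[(C2)] For every fixed $\varepsilon>0$, whp every $x$ has at most $\varepsilon\log t$ edges $(i,j)$ above it that are $\eta$-fast and satisfy $j<t$.
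\item[(C3)] Whp, $\sum_{1\leq j\leq t^\kappa}\nu_j\big(A_t(\kappa)\times A_t(\kappa)\big)\leq t^{-1-\kappa}$.
\end{enumerate}
\end{thm}

\subsection{Upper bounds on depths}\label{sec:introupper}

The first step bounds the exponential moments of depths by their values for independent keys, up to a factor $t^{\varepsilon}$.

\begin{prop}\label{prop:upper}
Assume weak dependence, \textup{(C1)} and \textup{(C2)}.
\begin{enumerate}
\item[(i)] For every $K$ there is $C$ such that $\p(H_t>C\log t)=O((\log t)^{-K})$.
\item[(ii)] Fix $z>1$ and $\varepsilon>0$. For each $1\leq s\leq t$ and each finite measure $\mu$ on $[0,1)$, whp
\[
\int z^{\Delta_{s,t}}\,d\mu\leq t^\varepsilon(t/s)^{2(z-1)}\mu\big([0,1)\big).
\]
The bound on the probability of failure is uniform in $s$ and $\mu$.
\end{enumerate}
\end{prop}

The factor $t^\varepsilon$ is far too large to detect the $\log\log n$ term. We use the proposition only to show that, at every time, the gaps with a real chance of producing the deepest node form a very sparse set.

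\subsection{Comparison with independent keys}\label{sec:introcomp}

Visits to a sparse set are nearly Poisson, with a polynomially small error. This permits a replacement argument in the style of Lindeberg, with one step for each doubling of time and with summable errors.

Let $Q(y,k)$ be the probability that a $\textsc{Poisson}(y)$ number of independent uniform keys produces a gap of depth greater than $k$. Thus $Q(y,k)=1$ for $k<0$. Let $V$ be uniform on $(0,1)$ and independent of everything else. Given $s\geq1$, let $G_s$ be the gap at time $s$ that contains $V$. For $t\geq s$, let $\mathcal G_t$ be the set of gaps at time $t$ inside $G_s$, and let $d(G)$ be the value of $D_t-D_s$ on $G\in\mathcal G_t$. Given integers $n$ and $k$, put
\begin{equation}\label{eq:M}
M_t=\prod_{G\in\mathcal G_t}\Big(1-Q\big((n-t)|G|,\,k-d(G)\big)\Big),\qquad s\leq t\leq n .
\end{equation}
This is the conditional probability that the subtree in $G_s$ has no gap deeper than $k$ at time $n$, if the keys after time $t$ are replaced by a Poisson stream of independent ones. In particular, $\E M_n\geq\p(H_n\leq k)$, with equality when $s=1$.

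\begin{prop}\label{prop:comp}
Under the hypotheses of Theorem~\ref{thm:general}, there is $\varepsilon_0>0$ such that, for every $K$,
\[
|\E M_n-\E M_t|=O\big((\log t)^{-K}\big),
\]
uniformly over $2s\leq t\leq n$ and $k\geq m_n-c^*\log s-\varepsilon_0\log t$.
\end{prop}

The error does not depend on $n$. So, up to a small error, the dependence affects the height only through a bounded number of initial keys. The case $s=1$ gives the upper tail and the limit law, and large $s$ gives the lower tail.

\section{Upper bounds on depths}\label{sec:upper}

In this section we assume weak dependence and (C1). When $r$ is specified, we write $\hat U_i=U_i^{(r)}$. This sequence is stationary, has uniform marginals, and is $2r$-dependent: families of indices at distance greater than $2r$ from each other give independent variables.

\subsection{Approximation and records}

\begin{lemma}\label{lem:approx}
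Fix $\varepsilon,K_1>0$, and let $r\geq t^\varepsilon$. The following hold outside an event of probability $O(t^{-\infty})$.
\begin{enumerate}
\item[(i)] The sequences $(U_i)_{1\leq i\leq2t}$ and $(\hat U_i)_{1\leq i\leq2t}$ have the same relative order, and $|U_i-\hat U_i|\leq t^{-K_1}$ for these $i$.
\item[(ii)] For every $s\leq2t$, all gaps at time $s$ have length at most $t^\varepsilon/s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $K'$, Markov's inequality gives $\p(\max_{i\leq2t}|U_i-\hat U_i|>t^{-K'})=O(t^{-\infty})$. By (C1), two of the keys are within $2t^{-K'}$ of each other with probability $O(t^{2-\gamma K'})$. Since $K'$ is arbitrary, (i) follows.

For (ii) we may assume $s>t^\varepsilon$. Use (i) with $r=\lceil t^{\varepsilon/2}\rceil$ and $K_1=2$. A gap longer than $t^\varepsilon/s$ then yields an interval of the grid of mesh $t^\varepsilon/(3s)$ that contains none of $\hat U_1,\ldots,\hat U_{s-1}$. These variables include at least $(s-1)/(2r+1)$ independent ones. So a given grid interval is empty with probability at most $\exp(-ct^{\varepsilon/2})$, and a union bound finishes the proof.
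\end{proof}

\begin{lemma}\label{lem:back}
Let $Y_1,Y_2,\ldots$ be i.i.d.\ random vectors, and let $f_1,\ldots,f_l$ be measurable functions with values in $(-\infty,\infty]$. Let $R_k$ be the number of $i\leq l$ such that $f_i(Y_k)<f_i(Y_j)$ for all $j<k$. Then, for $\alpha\geq0$ and integers $1\leq a_0\leq a_1$,
\[
\E\prod_{a_0\leq k\leq a_1}(1+\alpha R_k)\leq(ea_1/a_0)^{\alpha l}.
\]
\end{lemma}

\begin{proof}
Condition on the multiset $\{Y_1,\ldots,Y_k\}$ and on $Y_{k+1},Y_{k+2},\ldots$. This determines $R_{k+1},R_{k+2},\ldots$. Each $f_i$ has at most one strict minimizer in the multiset, so by exchangeability the conditional mean of $R_k$ is at most $l/k$. Applying this for $k=a_0,a_0+1,\ldots$ in turn bounds the expectation by $\prod_k(1+\alpha l/k)\leq(ea_1/a_0)^{\alpha l}$.
\end{proof}

\subsection{Well-separated ancestors}

\begin{lemma}\label{lem:window}
Fix $\sigma,\varepsilon\in(0,1)$ and $z>1$. Let $t^\sigma\leq s\leq t$, and let $I$ be a cell at time $t$. Let $S(I)$ be the largest size of a set of indices in $[s,t)$ which are more than $t^\sigma$ apart and are ancestors of a common point of $I$. Then, uniformly in $s$, $I$ and $v\geq0$,
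\[
\p\big(S(I)\geq v\big)\leq t^\varepsilon z^{-(1-\varepsilon)v}(t/s)^{2(z-1)}+O(t^{-\infty}).
\]
\end{lemma}

\begin{proof}
Let $q=\lceil1/\varepsilon\rceil$ and $r=\lfloor t^\sigma/(2q)\rfloor$. Cut the positive integers into consecutive runs of length $2r$. For a residue $a$ modulo $q$, delete the runs whose number is congruent to $a$, and call the stretch between two successive deleted runs a \emph{block}. For fixed $a$, the vectors formed by the $\hat U_i$ on successive blocks are i.i.d. The blocks that meet $[s,t)$ have numbers between $s/(4rq)$ and $t/(rq)$.

Suppose that $S(I)\geq v$, with common point $x$. For some $a$, at least $(1-\varepsilon)v$ of the chosen ancestors lie in blocks. They lie in distinct blocks, because blocks are shorter than $t^\sigma$.

Let $I^+$ be the closed $1/t$-neighbourhood of $I$, and assume the event in Lemma~\ref{lem:approx}(i) with $K_1=1$. Let $i<t$ be an ancestor of $x$ with $\hat U_i$ to the right of $I^+$, so that $U_i>x$. Any $j<i$ with $\hat U_j$ to the right of $I^+$ has $U_j>x$, hence $U_j>U_i$, hence $\hat U_j>\hat U_i$. The block of $i$ thus comes closer to $I^+$ from the right than every earlier block. The same holds on the left. So each of our blocks either has a value in $I^+$ or sets one of these two records.

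Among the first $t/(rq)$ blocks, the number with a value in $I^+$ is binomial with mean at most $6$. It exceeds $\varepsilon\log t/(2\log z)$ with probability $O(t^{-\infty})$. By Lemma~\ref{lem:back} with $l=2$ and $\alpha=z-1$, the number $R$ of record blocks meeting $[s,t)$ satisfies $\E z^R\leq(4et/s)^{2(z-1)}$. Markov's inequality and a union bound over $a$ give the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
From the ancestors of $x$ smaller than $t$, discard each $i$ that begins an $\eta$-fast edge $(i,j)$ with $j<t$. Those that remain in $[u,t)$ are more than $u^\eta$ apart.

For (i), put $u_0=t$ and $u_{l+1}=\lceil\sqrt{u_l}\rceil$, stopping when $u_l\leq\log t$. Apply Lemma~\ref{lem:window} to $[u_{l+1},u_l)$ with $\sigma=\eta/2$, $\varepsilon=1/2$ and $z=e^2$, and sum over the $u_l$ cells. For a suitable $C'=C'(K)$, outside an event of probability $O(u_l^{-K})$, every $x$ has at most $C'\log u_l$ remaining ancestors in this range. Over these ranges, $\sum_l\log u_l=O(\log t)$ and $\sum_lu_l^{-K}=O((\log t)^{-K})$. At most $\log t$ indices precede all the ranges, and whp at most $\log t$ ancestors were discarded, by (C2). This proves (i).

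For (ii), fix $K$, take $C$ from (i), and let $\sigma>0$ be small. Let $\mathcal E$ be the event that $H_t\leq C\log t$, that $H_{\lceil t^\sigma\rceil}\leq2C\sigma\log t$, and that no $x$ loses more than $\sigma\log t$ ancestors. Then $\p(\mathcal E^c)=O((\log t)^{-K})$. Define $S(I)$ using the range $[\max(s,\lceil t^\sigma\rceil),t)$ and the separation $t^{\sigma\eta}$. On $\mathcal E$ we have $S(I)\leq C\log t$, and $\Delta_{s,t}\leq S(I)+(2C+1)\sigma\log t$ on $I$. Lemma~\ref{lem:window}, with $\sigma$ in place of $\varepsilon$, gives for $x\in I$
\[
\E\big[z^{\Delta_{s,t}(x)};\mathcal E\big]\leq z^{(2C+1)\sigma\log t}\sum_{0\leq v\leq C\log t}z^v\,\p\big(S(I)\geq v\big)\leq t^{O(\sigma)}(t/s)^{2(z-1)}.
\]
The constant in $O(\sigma)$ depends only on $C$ and $z$. Choose $\sigma$ so that this exponent is at most $\varepsilon/2$, integrate against $\mu$, and apply Markov's inequality.
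\end{proof}

\begin{cor}\label{cor:upper}
Assume also \textup{(C2)}.
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is $\alpha>0$ such that whp $D_t-D_s\leq\varepsilon\log t$ everywhere, for all $s\in[t^{1-\alpha},t]$.
\item[(ii)] For every fixed $\kappa>0$, whp $A_t(\kappa)$ meets at most $t^\kappa$ cells.
\end{enumerate}
\end{cor}

\begin{proof}
Use Proposition~\ref{prop:upper}(ii) with Lebesgue measure. For (i), take $z=e^{3/\varepsilon}$, $\alpha=1/(2z)$ and $s=\lceil t^{1-\alpha}\rceil$; then whp $\max z^{\Delta_{s,t}}\leq t^3$. For (ii), take $z=\rho$ and $s=1$. By \eqref{eq:cstar}, the number of cells is whp at most $t^{\theta\kappa+\varepsilon}$, for any fixed $\varepsilon>0$, and $\theta<1$.
\end{proof}

\section{Independent keys}\label{sec:iid}

The function $Q(y,k)$ increases with $y$ and decreases with $k$. Define $m_y$ for real $y\geq3$ by the same formula as $m_n$. Independent keys have classical height \cite{Reed,Drmota,Corre}, and a Poisson variable concentrates around its mean. Hence, for every $K$,
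\begin{equation}\label{eq:iidlower}
1-Q(y,k)\leq C_K(m_y-k)^{-K}\qquad(y\geq3,\ k<m_y).
\end{equation}
For the same reasons, there is a positive finite random variable $Z_0$ such that, as $y\to\infty$,
\begin{equation}\label{eq:iidlaw}
\sup_k\Big|1-Q(y,k)-\E\exp\big(-Z_0e^{-\theta(k-m_y)}\big)\Big|\longrightarrow0 .
\end{equation}
We also need an upper tail with a nearly sharp exponent, and continuity in $y$.

\begin{lemma}\label{lem:tail}
Fix $\beta\in[1/2,1)$. For all $y\geq0$ and $k\geq1$,
\[
Q(y,k)\leq C\big(y+y^{\beta\lambda}\big)\big(k^{-3/2}e^{-\theta k}\big)^\beta .
\]
\end{lemma}

\begin{proof}
Split a unit mass recursively, in independent uniform proportions, along the infinite binary tree. Let $P_v$ be the mass at the node $v$. The tree of $N$ independent keys can be coupled with these masses so that the subtree at $v$ has at most $NP_v$ nodes; see \cite{Dev86} or \cite[Section 2.3]{AC}.

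The positions $\Lambda(v)=-\lambda\log P_v-\theta|v|$ form a branching random walk, where $|v|$ is the depth of $v$. By \eqref{eq:cstar}, $\E\sum_{|v|=1}e^{-\Lambda(v)}=1$ and $\E\sum_{|v|=1}\Lambda(v)e^{-\Lambda(v)}=0$. The steps are non-lattice, are bounded below, and have exponential tails. For such a walk, \cite[Corollary 3.4]{Aidekon} gives
\[
\p\Big(\min_{|v|=k}\Lambda(v)\leq\tfrac32\log k-x\Big)\leq C(1+x)e^{-x}\qquad(x\geq0,\ k\geq1).
\]
The left side is therefore at most $Ce^{-\beta x}$ for all real $x$. A gap of depth greater than $k$ requires a node $v$ at depth $k$, and then $\Lambda(v)\leq\lambda\log N-\theta k$. This has probability at most $C(N^\lambda k^{-3/2}e^{-\theta k})^\beta$. Finally, $\E N^{\beta\lambda}\leq C(y+y^{\beta\lambda})$ when $N$ is $\textsc{Poisson}(y)$.
\end{proof}

\begin{lemma}\label{lem:cont}
For all $y\geq0$, $k\in\Z$ and $\varepsilon\in(0,1]$, we have $Q((1+\varepsilon)y,k)-Q(y,k)\leq6\sqrt\varepsilon$.
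\end{lemma}

\begin{proof}
We may assume $k\geq0$. Let the keys arrive at rate one. The difference is at most the probability of an arrival in $(y,(1+\varepsilon)y]$, which settles the case $y\leq\varepsilon^{-1/2}$.

Otherwise, let $\tau$ be the first arrival time, and put $f=1-Q(\cdot,k-1)$. Given $\tau<y$, the probability that no gap is deeper than $k$ at time $y$ is $\phi(y-\tau)$, where
\[
\phi(v)=\frac1v\int_0^vf(a)f(v-a)\,da .
\]
The function $f$ is non-increasing with values in $[0,1]$. So, for $v\leq v'$,
\[
v\phi(v)-v'\phi(v')\leq\int_0^v\big(f(v-a)-f(v'-a)\big)\,da\leq v'-v,
\]
and hence $\phi(v)-\phi(v')\leq2(v'-v)/v$. The conditional probabilities at times $y$ and $(1+\varepsilon)y$ thus differ by at most $4\varepsilon$ when $\tau\leq y/2$. Finally, $\p(\tau>y/2)\leq2/y\leq2\sqrt\varepsilon$.
\end{proof}

\section{Comparison with independent keys}\label{sec:comp}

\subsection{Rare visits}

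\begin{lemma}\label{lem:swap}
Let $(W_i)$ be stationary and $2r$-dependent, with values in a space that has a distinguished point $\dagger$. Let $(W_i^*)$ be i.i.d.\ with the same marginal. The total variation distance between $(W_1,\ldots,W_N)$ and $(W_1^*,\ldots,W_N^*)$ is at most
\[
2N\Big(2r\,\p(W_0\neq\dagger)^2+\sum_{j=1}^{2r}\p(W_0\neq\dagger,\,W_j\neq\dagger)\Big).
\]
\end{lemma}

\begin{proof}
Take the two sequences independent, and replace $W_N,W_{N-1},\ldots$ one at a time. At step $i$ we must compare $\E f(P,R,W_i)$ with $\E f(P,R,W_i^*)$, where $f$ has values in $[0,1]$, $P=(W_j)_{j<i-2r}$ and $R=(W_j)_{i-2r\leq j<i}$. Subtracting $f(P,R,\dagger)$ from both, we may assume instead that $|f|\leq1$ and that $f$ vanishes when its last argument is $\dagger$.

Now replace $R$ by $(\dagger,\ldots,\dagger)$. The first expectation changes by at most $2\sum_{j\leq2r}\p(W_0\neq\dagger,W_j\neq\dagger)$, and the second by at most $4r\,\p(W_0\neq\dagger)^2$. After this change they are equal, because $W_i$ is independent of $P$.
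\end{proof}

\subsection{One doubling of time}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Put $\delta=\gamma\kappa/30$ and $\varepsilon=\varepsilon_0=\delta^2/400$. It suffices to prove that, for every $K$,
\begin{equation}\label{eq:step}
|\E M_{t'}-\E M_t|=O\big((\log t)^{-K}\big)\qquad\text{when }t<t'\leq\min(2t,n).
\end{equation}
Indeed, the hypothesis on $k$ remains true as $t$ increases, so we can sum along $t,2t,4t,\ldots$.

Let $L=\log(t/s)$, $t_-=\lceil t/2\rceil$ and $r=\lceil t^\varepsilon\rceil$. Let $A$ be the union of the gaps $G\in\mathcal G_{t_-}$ with
\[
d(G)\geq c^*L-2\delta\log t .
\]
Let $J=[V-t^\varepsilon/s,V+t^\varepsilon/s]\cap[0,1)$. By Lemma~\ref{lem:approx}, whp $G_s\subseteq J$. Apply Proposition~\ref{prop:upper}(ii) at time $2t$, conditionally on $V$, to Lebesgue measure on $J$. For each fixed $u>0$, we obtain whp
\begin{equation}\label{eq:psi}
t\int_Je^{u(\Delta_{s,2t}(x)-c^*L)}\,dx\leq t^{3\varepsilon}e^{\psi(u)L},\qquad\psi(u)=2e^u-1-c^*u .
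\end{equation}
By \eqref{eq:cstar}, $\psi(\theta)=\psi'(\theta)=0$. Also $\psi''\leq c^*$ on $[0,\theta]$.

\medskip\noindent\emph{Step 1: the set $A$ is sparse.} We claim that whp
\begin{equation}\label{eq:sparse}
|A|\leq t^{-1+2\delta}\qquad\text{and}\qquad\sum_{j=1}^{2r}\nu_j(A\times A)\leq t^{-1-\delta}.
\end{equation}
Taking $u=\theta$ in \eqref{eq:psi} gives $|A|\leq t^{-1+2\theta\delta+3\varepsilon}$, and the first bound follows. If $s\leq t^{\kappa/10}$, then $A\subseteq A_t(\kappa)$ up to finitely many points, and the second bound follows from (C3).

Suppose that $s>t^{\kappa/10}$, and define $\mu(E)=\sum_{j\leq2r}\nu_j\big((E\cap J)\times J\big)$. If $x,y\in J$, then $|x-y|\leq2t^\varepsilon/s$ and $|V-x|\leq t^\varepsilon/s$. So by (C1), the mean of $\mu([0,1))$ over $V$ is $O(t^{3\varepsilon}s^{-1-\gamma})$, and whp $\mu([0,1))\leq t^{4\varepsilon}s^{-1-\gamma}$. Proposition~\ref{prop:upper}(ii) with $z=\rho$ and \eqref{eq:cstar} now give, whp,
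\[
\sum_{j\leq2r}\nu_j(A\times A)\leq\mu(A)\leq Ct^{2\theta\delta+5\varepsilon}e^{-L}s^{-1-\gamma}\leq t^{-1+2\delta}s^{-\gamma}\leq t^{-1-\delta}.
\]

\medskip\noindent\emph{Step 2: the gaps outside $A$ are negligible.} Let $\tau\in\{t,t'\}$, and let $M_\tau^A$ be the product \eqref{eq:M} restricted to gaps inside $A$. By Corollary~\ref{cor:upper}(i) and Lemma~\ref{lem:approx}(ii), whp every $G\in\mathcal G_\tau$ outside $A$ satisfies
\[
d(G)\leq c^*L-\delta\log t\qquad\text{and}\qquad t|G|\leq t^\varepsilon .
\]
For such a gap, the integer $k'=k-d(G)$ satisfies
\[
k'\geq c^*\log(n/t)+(\delta-\varepsilon)\log t-\tfrac3{2\theta}\log\log n\geq\tfrac\delta3\log n .
\]
Together with the hypothesis on $k$, this gives $(k')^{-3/2}e^{-\theta k'}\leq Ct^\varepsilon(s/n)^\lambda e^{\theta d(G)}$.

Put $\zeta=\delta/18$, and define $\beta$ by $\beta\theta=\theta-\zeta$. With $y=(n-\tau)|G|$, we have $y+y^{\beta\lambda}\leq2t^{3\varepsilon}(n/t)^{\beta\lambda}\,t|G|$. Lemma~\ref{lem:tail} therefore yields a bound in which $n$ no longer appears:
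\[
Q(y,k')\leq Ct^{4\varepsilon}\,t|G|\,e^{(\theta-\zeta)(d(G)-c^*L)}\leq Ct^{4\varepsilon-\zeta\delta}\,t|G|\,e^{(\theta-2\zeta)(d(G)-c^*L)} .
\]
Sum over $G$ using \eqref{eq:psi}, and note that $\psi(\theta-2\zeta)\leq9\zeta^2$ and $L\leq\log t$. We find that whp
\begin{equation}\label{eq:outside}
|M_\tau-M_\tau^A|\leq Ct^{7\varepsilon-\zeta\delta+9\zeta^2}=Ct^{7\varepsilon-\delta^2/36}\leq t^{-\varepsilon}.
\end{equation}

\medskip\noindent\emph{Step 3: passage to a $2r$-dependent sequence.} Define $\hat A$, $\hat M_\tau$ and $\hat\nu_j$ in the same way as $A$, $M_\tau^A$ and $\nu_j$, but from $V$ and $(\hat U_i)$, ignoring any repeated key. By (C1), whp the points $0,1,V,U_1,\ldots,U_{2t}$ are at least $t^{-3/\gamma}$ apart. Whp also $|U_i-\hat U_i|\leq t^{-3/\gamma-6}$ for $i\leq2t$.

On these events, corresponding gaps have equal depths, and their lengths agree up to a factor $1+O(t^{-6})$. Lemma~\ref{lem:cont} gives $|M_\tau^A-\hat M_\tau|=O(t^{-2})$. Moreover, if $x\notin A$ and $\hat x\in\hat A$, then either $|x-\hat x|>t^{-6}$ or $x$ is within $2t^{-6}$ of one of $U_1,\ldots,U_t$. Hence $\hat\nu_j(\hat A\times\hat A)\leq\nu_j(A\times A)+O(t^{-5})$. By \eqref{eq:sparse}, the event
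\[
\mathcal E=\Big\{|\hat A|\leq2t^{-1+2\delta},\ \sum_{j\leq2r}\hat\nu_j(\hat A\times\hat A)\leq2t^{-1-\delta}\Big\}
\]
holds whp. It is determined by $\hat A$.

\medskip\noindent\emph{Step 4: replacement.} The set $\hat A$ is independent of $(\hat U_i)_{i\geq t-2r}$. So whp no $\hat U_i$ with $t-2r\leq i<t$ falls in $\hat A$.

Let $\mathcal F=\sigma(V,\ \hat U_i:1\leq i<t-2r)$. Take the gaps of the approximating sequence at time $t-2r$ that lie in $\hat A$, together with their depths. For a list $w$ of points of $\hat A$, let $\Phi_\tau(w)$ be the product of $1-Q((n-\tau)|G|,k-d(G))$ over the gaps obtained by inserting $w$ into them. Whp
\[
\hat M_t=\Phi_t(\emptyset)\qquad\text{and}\qquad\hat M_{t'}=\Phi_{t'}(W),
\]
where $W$ lists those $\hat U_i$ with $t\leq i<t'$ that fall in $\hat A$.

The sequence $(\hat U_i)_{i\geq t}$ is independent of $\mathcal F$. Given $\mathcal F$, apply Lemma~\ref{lem:swap}, with values outside $\hat A$ recorded as $\dagger$. Then replace the binomial number of visits by a Poisson number, at a cost of at most $t|\hat A|^2$. On $\mathcal E$, the conditional law of $W$ is thus within $O(t^{-\delta})$, in total variation, of that of a list $W^*$ of $\textsc{Poisson}((t'-t)|\hat A|)$ independent uniform points of $\hat A$. Finally,
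\[
\E\big[\Phi_{t'}(W^*)\mid\mathcal F\big]=\Phi_t(\emptyset),
\]
because both sides are the probability that no gap has $d(G)>k$ after the insertion of $\textsc{Poisson}((n-t)|\hat A|)$ independent uniform points of $\hat A$.

All the products considered lie in $[0,1]$. Combining this step with \eqref{eq:outside} and Step 3 proves \eqref{eq:step}.
\end{proof}

\subsection{Tails and limit law}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Since $H_{n+1}=h(T_n)+1$ and $m_{n+1}-m_n\to0$, it is enough to prove \eqref{eq:moments} and \eqref{eq:law} for $H_n$. Fix $K$. We first show that $\p(|H_n-m_n|>x)=O(x^{-K})$ as $x\to\infty$, uniformly in $n$. This gives \eqref{eq:moments}.

\medskip\noindent\emph{Upper tail.} Take $C\geq5$ as in Proposition~\ref{prop:upper}(i), and put $t=\lfloor e^{x/(2C)}\rfloor$. Then $\p(H_t>x/2)=O(x^{-K})$, which suffices if $n\leq t$. Otherwise take $s=1$ and $k=\lfloor m_n+x\rfloor$. If $H_t\leq x/2$, then Lemma~\ref{lem:tail} with $\beta=1/2$ gives
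\[
1-M_t\leq t\,Q\big(n,\lfloor m_n+x/2\rfloor\big)=O\big(e^{x/10-\theta x/4}\big).
\]
Proposition~\ref{prop:comp} now shows that $\p(H_n>k)=1-\E M_n=O(x^{-K})$.

\medskip\noindent\emph{Lower tail.} We may assume $x\leq m_n$. Put
\[
s=\lfloor e^{x/(c^*+\varepsilon_0)}\rfloor,\qquad t=2s,\qquad k=\lceil m_n-(c^*+\varepsilon_0)\log s\rceil,\qquad\varepsilon_1=\frac{\varepsilon_0}{2c^*}.
\]
Then $k\geq m_n-x$ and $n\geq s^{1+2\varepsilon_1}\geq2t$. With probability at least $1-2s^{-\varepsilon_1}$, the gap containing $V$ at time $t$ has length at least $s^{-1-\varepsilon_1}$. In that case $M_t\leq1-Q(y,k)$, where $y=ns^{-1-\varepsilon_1}/2\geq3$. Since $m_y-k\geq\frac12\varepsilon_0\log s-O(1)$, the bound \eqref{eq:iidlower} gives $\E M_t=O(x^{-K})$. By Proposition~\ref{prop:comp}, $\p(H_n\leq k)\leq\E M_n=O(x^{-K})$.

\medskip\noindent\emph{Limit law.} Take $s=1$. Given $x\in\R$, consider any sequence of pairs $(n,k)$ with $n\to\infty$ and $k-m_n\to x$. Such sequences exist, because $m_n\to\infty$ and $m_{n+1}-m_n\to0$. For fixed $t$ and $G\in\mathcal G_t$, we have $m_{(n-t)|G|}=m_n+c^*\log|G|+o(1)$. By \eqref{eq:iidlaw} and bounded convergence,
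\[
\E M_t\longrightarrow\Psi_t(x):=\E\exp\big(-Z_te^{-\theta x}\big),\qquad Z_t=\sum_{G\in\mathcal G_t}\rho^{d(G)}|G|^\lambda Z_0^{(G)},
\]
where the $Z_0^{(G)}$ are independent copies of $Z_0$, independent of the keys.

For all large $t$, Proposition~\ref{prop:comp} gives $\limsup|\p(H_n\leq k)-\Psi_t(x)|=O(1/\log t)$. Hence $\Psi_t(x)$ has a limit $\Psi(x)$ as $t\to\infty$, and $\p(H_n\leq k)\to\Psi(x)$ along every such sequence. The tail bounds show that $\Psi(+\infty)=1$ and $\Psi(-\infty)=0$. By the continuity theorem for Laplace transforms, $\Psi(x)=\E\exp(-Ze^{-\theta x})$ with $0<Z<\infty$ almost surely. Uniformity in $k$ follows by passing to subsequences along which $k-m_n$ converges in $[-\infty,\infty]$.
\end{proof}

\section{Sequences without clustering}\label{sec:smooth}

\subsection{Windows}\label{sec:windows}

For both models we verify (C2) in the same framework. Fix a small $\eta>0$, put $u_0=\lceil\sqrt{\log t}\,\rceil$ and $u_{l+1}=\lceil u_l^{1+\eta}\rceil$, and keep the terms smaller than $t$. There are $O(\log\log t)$ of them, and
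\begin{equation}\label{eq:windows}
\sum_l\log u_l=O(\log t),\qquad\sum_lu_l^{-K}=O\big((\log t)^{-K/2}\big).
\end{equation}
A fast edge $(i,j)$ is \emph{in the window $u$} if $u\leq i<u^{1+\eta}$. It then has $j-i\leq u^{2\eta}$ and $j\leq2u^{1+\eta}$. Above any point, all but $u_0$ of the fast edges with $j<t$ lie in one of the windows $u_l$.

There is a deterministic family of at most $u$ \emph{test intervals}, each of length $2u^{\eta-1}$, such that every subinterval of $(0,1)$ of length $u^{\eta-1}$ lies in one of them. By Lemma~\ref{lem:approx}(ii), outside an event of probability $O(u^{-\infty})$, each gap at time $u$ lies in a test interval. That interval then contains $U_i$ for all ancestors $i\geq u$ of the points of the gap.

\subsection{Verification of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We may assume $\gamma\leq1$. If $|U_0-U_j|\leq\varepsilon$, then both keys lie in one of $O(1/\varepsilon)$ fixed intervals of length $2\varepsilon$. So \eqref{eq:anti} implies (C1).

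For (C2), take $\eta=\gamma/10$ and fix $q\geq1$. Suppose that some $x$ has $2q$ fast edges above it in the window $u$. Keeping every other edge gives $q$ edges with $2q$ distinct endpoints, whose keys all lie in one test interval $I$. Take $r=\lfloor u^{2\eta}/2\rfloor$. Outside an event of probability $O(u^{-\infty})$, the corresponding $\hat U_i$ lie in the $u^{-2}$-neighbourhood $I^+$ of $I$.

Split the $2q$ indices into maximal clusters in which successive indices differ by at most $u^{2\eta}$. Each cluster has some size $l\geq2$, and the $\hat U_i$ of different clusters are independent. A cluster of size $l$ can be placed in at most $2u^{1+\eta+2\eta(l-1)}$ ways. By \eqref{eq:anti} and Lemma~\ref{lem:approx}(i), all its $\hat U_i$ lie in $I^+$ with probability $O\big(u^{-(1-\eta)(1+\gamma(l-1))}\big)$. The product of these two quantities is $O(u^{-\gamma(l-1)/2})$.

The numbers $l-1$ sum to at least $q$. Summing over the test intervals, the event in question therefore has probability $O(u^{1-\gamma q/2})$. Since $q$ is arbitrary, \eqref{eq:windows} gives (C2).

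Finally, Corollary~\ref{cor:upper}(ii) and \eqref{eq:anti} show that the sum in (C3) is whp at most $C_2t^{3\kappa-1-\gamma}$. So (C3) holds with $\kappa=\gamma/5$, and Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (i), weak dependence holds because $F$ is Lipschitz. We use the following inequality \cite[Theorem 1]{CDP}: if the correlation matrix of a centred Gaussian vector $(Y_j)$ has largest eigenvalue at most $p$, then $\E\prod_jf_j(Y_j)\leq\prod_j(\E f_j(Y_j)^p)^{1/p}$ for non-negative functions $f_j$.

Our correlations are absolutely summable, so a single $p$ works for all finite sets of indices. At non-zero lags they are bounded away from $\pm1$, so some $p'<2$ works for all pairs. For $\varepsilon\leq1$, the left side of \eqref{eq:anti} is thus at most $\varepsilon^{\max(2/p',\,l/p)}$. This exponent is at least $1+\gamma(l-1)$ for all $l\geq2$ if $\gamma$ is small.

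In (ii), let the transition density lie in $[c,C]$. The chain can be driven by i.i.d.\ variables so that, at each step, it restarts from the stationary law with probability $c$. Then $\E|U_0-U_0^{(r)}|\leq(1-c)^r$. By the Markov property, the left side of \eqref{eq:anti} is at most $C^{l-1}\varepsilon^l$.
\end{proof}

\section{Suffix search trees}\label{sec:suffix}

For suffixes, \eqref{eq:anti} fails in two ways. Visits near a periodic point come in clusters, and a visit near any point is followed by a visit near its shift. We show that the first effect does not break (C2) and that the second does not break (C3).

\subsection{General results}

Choose $0<p_0\leq p<1$ with $p_0\leq g\leq p$. We use the regenerative construction of Comets, Fern\'andez and Ferrari~\cite{CFF}, with time reversed. For a positive H\"older $g$, it shows that the text is unique in law and can be realized as $B_i=f(\xi_i,\xi_{i+1},\ldots)$ with $(\xi_i)$ i.i.d. Moreover, $\xi_0,\ldots,\xi_r$ determine $B_0$ outside an event of probability exponentially small in $r$. The letters $B_0,\ldots,B_{l-1}$ locate $U_0$ within $p^l$, so the suffixes are weakly dependent.

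For a word $w$ of length $j$, let $\pi_w=\p(B_0\cdots B_{j-1}=w)$ and
\[
\varphi_w(y)=\p(B_0\cdots B_{j-1}<w)+\p(B_0\cdots B_{j-1}=w,\ U_j\leq y),\qquad0\leq y\leq1 .
\]
Almost surely, $U_0=\varphi_w(U_j)$ when $B_0\cdots B_{j-1}=w$. The map $\varphi_w$ is increasing, with difference quotients in $[p_0^j,p^j]$, and $\varphi_{vw}=\varphi_v\circ\varphi_w$. Its image, the \emph{tile} of $w$, has length $\pi_w$. The tiles of the words of a given length cover $[0,1]$ in lexicographic order, overlapping only at endpoints.

Since $\log g$ is H\"older, $\p(B_0\cdots B_{j-1}=w\mid B_j,B_{j+1},\ldots)\leq C\pi_w$. Summing over the tiles that meet an interval $I$ gives
\begin{equation}\label{eq:cond}
\p(U_0\in I\mid B_j,B_{j+1},\ldots)\leq C\big(|I|+p^j\big).
\end{equation}
The set $\{y:|\varphi_w(y)-y|\leq\varepsilon\}$ has length at most $2\varepsilon/(1-p)$. Multiplying by $C\pi_w$ and summing over $w$ proves (C1) with $\gamma=1$.

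Let $y_w$ be the fixed point of $\varphi_w$. It lies in the tile of every prefix of $w^\infty=www\cdots$. A word is \emph{primitive} if it is not a power of a shorter word. If $w\neq w'$ are primitive and have length at most $\ell$, then
\begin{equation}\label{eq:sep}
|y_w-y_{w'}|\geq p_0^{3\ell}.
\end{equation}
Indeed, $w^\infty$ and $(w')^\infty$ differ within their first $2\ell$ letters, by the theorem of Fine and Wilf~\cite{FW}. Say that $w^\infty$ has the smaller letter at the first difference. This letter recurs $|w|$ places later. Raising it there by one, and truncating, gives a word of length at most $3\ell$ whose tile separates $y_w$ from $y_{w'}$.

\subsection{Fast edges}

\begin{prop}\label{prop:fast}
The suffixes of a Gibbs text satisfy \textup{(C2)}.
\end{prop}

\begin{proof}
We use the windows of Section~\ref{sec:windows}. Put $\ell=\lceil4\eta\log u/\log(1/p)\rceil$, and choose $\eta\leq1/7$ so small that $p_0^{3\ell}\geq u^{-1/2}$ for large $u$. Call a fast edge $(i,j)$ in the window $u$ \emph{long} if $j-i>\ell$, and \emph{short} otherwise.

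\medskip\noindent\emph{Long edges.} Fix $q\geq1$. If there are $2q$ long edges above $x$, we can select $q$ of them with $i_1<j_1<i_2<\cdots<j_q\leq2u^{1+\eta}$ and with all keys in one test interval $I$. Apply \eqref{eq:cond} to each difference of successive indices, and sum over the indices. Each difference $j_l-i_l$ contributes a factor $O(u^{2\eta}|I|+p^\ell)=O(u^{-4\eta})$. Each difference $i_{l+1}-j_l$ contributes $O(u^{1+\eta}|I|+1)=O(u^{2\eta})$, and so does the choice of $j_q$. Summing over $I$ gives probability $O(u^{1-2\eta q})$. Since $q$ is arbitrary, \eqref{eq:windows} shows that whp every $x$ has at most $\sqrt{\log t}$ long edges above it, over all windows.

\medskip\noindent\emph{Short edges.} Let $(i,j)$ be a short edge above $x$, and let $w=B_i\cdots B_{j-1}$. Since $U_i=\varphi_w(U_j)$, the key $U_i$ lies between $y_w$ and $U_j$, and
\begin{equation}\label{eq:repel}
|U_j-y_w|\geq p^{-|w|}\,|U_i-y_w| .
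\end{equation}
At time $j$, the gap of $x$ contains $U_j$ and has $U_i$ as an endpoint. If $w$ were a proper power of a word $v$, the earlier key $U_{i+|v|}$ would lie strictly between $U_i$ and $U_j$, which is impossible. So $w$ is primitive.

By \eqref{eq:repel}, $|U_i-y_w|\leq|U_j-U_i|/(1-p)$. Hence $y_w$ is within $O(u^{\eta-1})$ of the test interval of $x$. By \eqref{eq:sep}, all short edges above $x$ in this window have the same word $w$.

Let $(i,j)$ and $(i',j')$ be two such edges, with $j\leq i'$. Suppose that $y_w<U_i<U_j$; the other case is symmetric. Then $x>U_i$, so $\varphi_w(U_{j'})=U_{i'}>U_i=\varphi_w(U_j)$, and hence $U_{j'}>U_j$. Every ancestor after $j$ lies on the same side of $U_j$ as $x$. Therefore $x>U_j$ and $U_{i'}\geq U_j$. So successive short edges move away from $y_w$. If there are $q$ of them, the first starting at $i$ and the last ending at $j'$, then \eqref{eq:repel} gives
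\begin{equation}\label{eq:ratio}
p^{-q|w|}\leq\frac{|U_{j'}-y_w|}{|U_i-y_w|}=1+\frac{|U_{j'}-U_i|}{|U_i-y_w|}.
\end{equation}

Fix $\varepsilon,K>0$. The keys $U_i$ and $U_{j'}$ lie in one gap at time $i$. By Lemma~\ref{lem:approx}(ii), outside an event of probability $O(u^{-\infty})$, this implies $|U_{j'}-U_i|\leq u^\varepsilon/i$. A union bound shows that, outside an event of probability $O((\log t)^{-K})$,
\[
|U_i-y_w|\geq\frac{b^{-|w|}}{i\,u^\varepsilon(\log t)^K}\qquad\text{for all }1\leq i\leq u^2\text{ and }1\leq|w|\leq\ell .
\]
Then \eqref{eq:ratio} gives $q\leq C(1+\varepsilon\log u+K\log\log t)$, where $C$ depends only on $b$ and $p$. By \eqref{eq:windows}, the sum over all windows is at most $C'\varepsilon\log t+o(\log t)$, with $C'$ independent of $\varepsilon$ and $K$. As these are arbitrary, (C2) follows.
\end{proof}

\subsection{Shifts of deep points}

The keys in the tile of $w$ are, after applying $\varphi_w^{-1}$, those keys that are preceded in the text by $w$. So the tree near $\varphi_w(y)$ is built from a thinning of the keys near $y$. The next lemma shows that being deep both before and after thinning is polynomially less likely than being deep once.

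\begin{lemma}\label{lem:thin}
There is $\chi\in(0,1)$, depending only on $p$, with the following property. Consider i.i.d.\ pairs, each made of a uniform key and a mark which, given the key, is present with probability at most $p$. Fix $y\in(0,1)$ and integers $1\leq a_0\leq a_1$. Let $N$ count the ancestors of $y$ in $[a_0,a_1]$. Let $N'$ count the indices in $[a_0,a_1]$ that are ancestors of $y$ within the marked subsequence. Then
\[
\E\rho^{(N+N')/2}\leq2(ea_1/a_0)^{2(\rho-1)-\chi}.
\]
\end{lemma}

\begin{proof}
Put $a=ea_1/a_0$ and $\omega=(1+\rho)/(2\sqrt\rho)>1$. Let $N_0$ be the number of unmarked indices counted by $N$, and let $\mathcal E=\{N_0\leq(1-p)\log a\}$. Let $e_i$ and $e_i'$ be the indicators that $i$ is counted by $N$ and by $N'$.

The quantity $1+\frac{\rho-1}2(e_i+e_i')$ equals $\rho^{(e_i+e_i')/2}$ if $e_i=e_i'$, and is $\omega$ times larger otherwise. Apply Lemma~\ref{lem:back} to four kinds of record: closest to $y$ from either side, among all keys or among the marked ones. This gives
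\[
\E\big[\rho^{(N+N')/2}\omega^{N_0}\big]\leq a^{2(\rho-1)},\qquad\text{so}\qquad\E\big[\rho^{(N+N')/2};\mathcal E^c\big]\leq a^{2(\rho-1)-(1-p)\log\omega}.
\]

Next condition on the keys, and use Lemma~\ref{lem:back} with two kinds of record. Since $\rho(1+p)/2>1$ and $\rho-\log2>1$,
\[
\E\big[\rho^N;\mathcal E\big]\leq a^{(1-p)\log2}\,\E\big[\rho^N2^{-N_0}\big]\leq a^{(1-p)\log2}\,\E\Big(\frac{\rho(1+p)}2\Big)^N\leq a^{2(\rho-1)-(1-p)} .
\]
Also $\E\rho^{N'}\leq a^{2(\rho-1)}$. By the Cauchy--Schwarz inequality, $\E[\rho^{(N+N')/2};\mathcal E]\leq a^{2(\rho-1)-(1-p)/2}$. So we can take $\chi=(1-p)\min(\log\omega,1/2)$.
\end{proof}

\begin{prop}\label{prop:twins}
The suffixes of a Gibbs text satisfy \textup{(C3)}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:fast}, we may use Proposition~\ref{prop:upper} and Corollary~\ref{cor:upper}. Fix $\alpha\in(0,1/14]$ so small that, with $s=\lceil t^{1-\alpha}\rceil$, whp $D_t-D_s\leq\frac12\log t$ everywhere. Put
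\[
j_0=\frac{\alpha\log t}{\log(1/p_0)},\qquad\alpha'=\frac{\alpha\log p}{\log p_0},\qquad\kappa=\min\Big(\frac{\alpha'}5,\frac{\alpha\chi}{10}\Big),\qquad A=A_t(\kappa).
\]
If $j>j_0$, then \eqref{eq:cond} shows that a product of two cells has $\nu_j$-measure $O(t^{-1-\alpha'})$. By Corollary~\ref{cor:upper}(ii), the terms of (C3) with $j>j_0$ whp sum to $O(t^{3\kappa-1-\alpha'})=o(t^{-1-\kappa})$. There are $O(\log t)$ other terms. So it is enough to show that, uniformly in $1\leq j\leq j_0$, whp
\begin{equation}\label{eq:smallj}
\nu_j(A\times A)\leq t^{-1-\alpha\chi/2}.
\end{equation}

Let $\nu$ be the law of $(B_0\cdots B_{j-1},U_j)$. For a pair $(w,y)$, write $x=\varphi_w(y)$, so that $(x,y)$ has law $\nu_j$ under $\nu$. Put $R=t^{3\alpha-1}$ and $J=[y-R,y+R]$. Mark the index $i$ if $B_{i-j}\cdots B_{i-1}=w$. Consider the list of keys $U_i\in J$ with $3s\leq i<2t$. Let $N$ count the indices $i\geq4s$ that are ancestors of $y$ within this list, and let $N'$ do the same within its marked sublist. Define
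\[
\Theta(w,y)=\begin{cases}\rho^{\min(N+N',\,\log t)/2}&\text{if }J\subseteq[0,1],\\ \sqrt t&\text{otherwise.}\end{cases}
\]
Then $\Theta\leq\sqrt t$, and $\Theta$ depends only on $(\xi_i)_{i\geq2s}$.

\medskip\noindent\emph{The weight $\Theta$ controls the late ancestors.} Whp all gaps at time $4s$ have length at most $t^{2\alpha-1}$. Assume this, and let $J\subseteq[0,1]$. Every ancestor of $y$ in $[4s,t)$ is then counted by $N$. The slopes of $\varphi_w$ are at least $t^{-\alpha}$, so every ancestor $i\in[4s,t)$ of $x$ has $U_i\in\varphi_w(J)$. Hence $i+j$ is marked and $U_{i+j}\in J$. As $\varphi_w$ is increasing, $i+j$ is counted by $N'$.

Whp also $D_{4s}-D_s\leq\kappa\log t$ and $D_t-D_s\leq\frac12\log t$ everywhere. Write $\Delta=\Delta_{1,s}$. Then whp, for all $(w,y)$,
\[
\rho^{(D_t(x)+D_t(y))/2}\leq t^\kappa\big(\rho^{\Delta(x)}+\rho^{\Delta(y)}\big)\Theta(w,y),
\]
and therefore
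\begin{equation}\label{eq:twostage}
\nu_j(A\times A)\leq t^{2\kappa-\theta c^*}\int\big(\rho^{\Delta(x)}+\rho^{\Delta(y)}\big)\,\Theta\,d\nu .
\end{equation}

\medskip\noindent\emph{The mean of $\Theta$.} Take $r=\lceil t^\alpha\rceil$. Recompute the key and the mark of each index $i$ after resampling the $\xi_l$ with $|l-i|>r$. For fixed $(w,y)$, this changes $\Theta$ with probability $O(t^{-\infty})$, by Lemma~\ref{lem:approx} and the regenerative construction. The recomputed pairs are $2r$-dependent and have the original marginal law. Under that law, the mark has conditional probability at most $p^j\leq p$ given the key.

Record the pairs with key outside $J$ as $\dagger$, and apply Lemmas~\ref{lem:swap} and~\ref{lem:thin}. For $J\subseteq[0,1]$, we obtain
\[
\E\Theta\leq Ct^{\alpha(2(\rho-1)-\chi)}+Ct^{3/2}\Big(rR^2+\sum_{l=1}^{2r}\nu_l(J\times J)\Big).
\]
By (C1) with $\gamma=1$, we have $\int_0^1\nu_l(J\times J)\,dy\leq2R\,\p(|U_0-U_l|\leq2R)=O(R^2)$. So the last term integrates to $O(t^{7\alpha-1/2})=O(1)$. The values of $y$ with $J\not\subseteq[0,1]$ contribute at most $2R\sqrt t=O(1)$. Hence
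\begin{equation}\label{eq:Theta}
\int\E\Theta\,d\nu\leq Ct^{\alpha(2(\rho-1)-\chi)} .
\end{equation}

\medskip\noindent\emph{Conclusion.} The function $\Delta$ is determined by the order of $U_1,\ldots,U_{s-1}$ and by the cells that contain them. So whp it equals the same function computed from $U_1^{(s)},\ldots,U_{s-1}^{(s)}$, and the latter is independent of $\Theta$. By Markov's inequality, applied conditionally on these approximations, the integral in \eqref{eq:twostage} is whp at most
\[
t^\kappa\int\big(\rho^{\Delta(x)}+\rho^{\Delta(y)}\big)\,\E\Theta\,d\nu .
\]
Apply Proposition~\ref{prop:upper}(ii) at time $s$ to the images of the deterministic measure $\E\Theta\,d\nu$ under $x$ and under $y$. With \eqref{eq:Theta}, the last display is whp at most $Ct^{2\kappa+2(\rho-1)-\alpha\chi}$. By \eqref{eq:cstar} and \eqref{eq:twostage}, whp $\nu_j(A\times A)\leq Ct^{-1+4\kappa-\alpha\chi}$. This proves \eqref{eq:smallj}.
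\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suffix}]
Weak dependence and (C1) were shown at the start of this section. Propositions~\ref{prop:fast} and~\ref{prop:twins} give (C2) and (C3), so Theorem~\ref{thm:general} applies.
\end{proof}

\section{Further questions}

\begin{itemize}
\item The reversed suffixes of the introduction show that weak dependence can increase the height. Can it ever decrease it by an unbounded amount? More precisely, do weak dependence and (C1) imply that $(m_n-h(T_n))_+$ is tight?
\item Proposition~\ref{prop:fast} uses the fact that the maps $\varphi_w$ are increasing. For the logistic map $4x(1-x)$ and for the Gauss map, an orbit can leave a periodic point on alternating sides, and our argument does not apply. Is the height still classical?
\item How slowly may the dependence decay? Gaussian sequences with non-summable correlations are a natural test. Another is the sequence $i^2\alpha\bmod1$ for a uniformly random $\alpha$.
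\item Our proof identifies $Z$ only as the limit in law of the variables $Z_t$. It would be interesting to know how its law depends on the source. One may also ask whether the depth of the shallowest gap obeys a similar universality theorem.
\end{itemize}

\end{document}
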